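\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\DeclareMathOperator\con{Con}
\DeclareMathOperator\im{im}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Bn}{\mathcal{B}}
\newcommand{\rt}{\mathrel{\tau}}
\newcommand{\rr}{\mathrel{\rho}}
\newcommand{\rth}{\mathrel{\theta}}
\newcommand{\PS}{\textup{PSPACE}}

\begin{document}
\title[Congruences on Centralizers of Idempotents]{Congruences on Centralizers of Idempotent Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The congruences of the full transformation monoid $\T_n$ were found by Malcev. Ara\'ujo, Bentz and Gomes asked for those of the centralizer $C(e)$ of an idempotent $e\in\T_n$, the question behind their work on direct products. We describe these congruences for every $e$. The description proceeds one $\J$-class at a time, and takes a closed form when $C(e)$ is regular.

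We then prove a dichotomy. On a class of idempotents closed under restriction, either the congruence lattices have polynomial height and membership in a principal congruence is decidable in polynomial time, or every finite subgroup lattice occurs as an interval and the membership problem is \PS-complete. One parameter, read from the kernel of $e$, tells the two cases apart.

The membership problem is also shown to be \PS-complete for the monoid of binary relations. We close with some problems.
\end{abstract}
\maketitle

\section{Introduction}

Let $e$ be an idempotent of the monoid $\T_n$ of all transformations of $X_n=\{1,\dots,n\}$, and let
\[
C(e)=\{f\in\T_n\mid fe=ef\}
\]
be its centralizer. If $e$ is the identity, then $C(e)=\T_n$, whose congruences are due to Malcev \cite{Malcev}. If $e$ is constant, then $C(e)$ is the partial transformation monoid $\PT_{n-1}$, whose congruences are due to \v Sutov \cite{Sutov}. If $\ker e$ has $k$ classes of size $m+1$, then $C(e)$ is the wreath product $\PT_m\wr\T_k$. Green's relations, regularity and automorphisms of $C(e)$ are treated in \cite{Kon,AK03,AK04}.

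Ara\'ujo, Bentz and Gomes \cite{ABG} classified the congruences on products such as $\PT_m\times\PT_n$. They explain that their motivation was to find the congruences of $C(e)$. They pose this as a problem, which they expect to be very difficult, and they propose the regular centralizers as a first target.

Here we answer both questions. For every $e$ we give a construction that produces each congruence of $C(e)$ exactly once (Theorem \ref{th:all}). It is recursive over the $\J$-classes, and its parameters are permutation groups, relations on maps defined on a single kernel class, and gluing elements. For regular $C(e)$ we remove the recursion and list the congruences (Theorem \ref{th:regular}).

The descriptions in \cite{Malcev,Sutov,ABG} allow one to decide quickly whether a pair lies in a given principal congruence. Our main result says exactly how far this extends. Define the \emph{width} of $e$ by
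\[
w(e)=\min\{m,k\},
\]
where the largest class of $\ker e$ has $m+1$ points and exactly $k$ classes have at least three points.
\begin{itemize}
\item For bounded width, the congruence lattice $\con C(e)$ has height polynomial in $n$, and membership in a finitely generated congruence is decidable in polynomial time (Theorem \ref{th:P}). This includes all regular centralizers and many non-regular ones, for instance $\PT_m\wr\T_k$ with either $m$ or $k$ fixed.
\item For unbounded width, the subgroup lattice of every finite group occurs as an interval of $\con C(e)$, and membership in a principal congruence is \PS-complete (Theorem \ref{th:hard}).
\end{itemize}
Together these give a dichotomy for all classes of idempotents closed under restriction (Theorem \ref{th:dich}). In particular, unless $\mathrm P=\PS$, no description of the principal congruences of all the monoids $C(e)$ can be tested in polynomial time. The same holds for the monoid of all binary relations (Theorem \ref{th:Bn}).

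Building congruences upwards through the ideals is an old idea. East and Ru\v skuc \cite{ER} developed it for regular semigroups and categories whose ideals form a chain, following the work on diagram monoids in \cite{EMRT}. The closest classification that we know outside that framework concerns the regular part of a variant of $\T_n$ \cite{DER}. In $C(e)$ the ideals need not form a chain, and the $\J$-classes need not be regular. On the computational side, principal congruence membership is NL-complete for algebras given by their tables \cite{BS}, and algorithms for inverse semigroups are given in \cite{ELM}. For transformation monoids given by generators, even membership in the monoid is \PS-complete \cite{Kozen}. Membership in $C(e)$ is trivial, so that result does not account for ours.

Section \ref{s:pre} fixes the notation. Section \ref{s:local} determines what a congruence can do inside one $\J$-class, and Section \ref{s:all} assembles these pieces. Section \ref{s:reg} treats the regular case. Sections \ref{s:P} and \ref{s:hard} prove the two halves of the dichotomy, Section \ref{s:Bn} deals with binary relations, and Section \ref{s:prob} lists problems.

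\section{Preliminaries}\label{s:pre}

Maps act on the right. An \emph{algebra} is a finite non-empty set with an idempotent unary operation, and a \emph{map} of algebras is a homomorphism. The kernel classes of the operation are the \emph{blocks}. A block has one fixed point, its \emph{root}, and its other points are \emph{leaves}. A map sends each block into a block, root to root, and is otherwise arbitrary. An algebra with one block is a \emph{star}, $\Delta_r$ is the star with $r$ leaves, and a \emph{substar} is a subalgebra that is a star.

We write $kB$ for the disjoint union of $k$ copies of $B$, and $[f,g]$ for the map on a disjoint union with restrictions $f$ and $g$. We write $B\le A$ if $B$ embeds in $A$. This holds if and only if, for every $m$, the algebra $B$ has no more blocks of size at least $m$ than $A$ has.

A map $p\colon W\to B$ is \emph{split} if every block of $B$ is the image of a block of $W$. Equivalently, $p$ has a \emph{section}, a map $s$ with $sp=1_B$. Every subalgebra is a retract, so for each injective map $i$ there is a map $r$ with $ir=1$.

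Put $A=(X_n,e)$, so that $C(e)=\End(A)$. The domains and codomains of our maps will always embed in $A$. To $f\colon W\to W'$ we attach $\hat f=pfi\in C(e)$, where $p\colon A\to W$ is split and $i\colon W'\to A$ is injective. For any maps $x,y$ and any such choices, there are $x',y'\in C(e)$ with $\widehat{xfy}=x'\hat fy'$ for all $f$. Hence the $\J$-class of $\hat f$ does not depend on the choices, and neither does the truth of $\hat f\rth\hat g$ for a congruence $\theta$. We therefore speak of the $\J$-class of $f$, and write $f\rth g$. This relation is compatible with all compositions.

\begin{lem}\label{l:chain}
Let $R$ be a set of pairs of maps $B\to B'$. Two maps $B\to B'$ are related by the congruence that $R$ generates if and only if they are joined by a chain of steps $\{xfy,xgy\}$ with $(f,g)\in R$, $x\in\End(B)$ and $y\in\End(B')$. In particular, this does not depend on $A$.
\end{lem}
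\begin{proof}
Such a chain clearly suffices. Conversely, take a chain of elementary transitions in $C(e)$, and multiply it on the left by a section of $p$ and on the right by a map $r$ with $ir=1$.
\end{proof}

A \emph{transversal} of a map $u$ on a star $Z$ is a substar that $u$ maps bijectively onto $Zu$.

\begin{lem}\label{l:easy}
\begin{enumerate}
\item Two maps on a star with the same transversals have the same kernel.
\item If $D,D'$ are subalgebras of $W$ with $D'\not\subseteq D$ and $|D'|\ge2$, then some retraction of $W$ onto $D$ is not injective on $D'$.
\item Let $P$ be a block of $B$ and $Z$ a star. If $B\sqcup P\le A$ and $(B\setminus P)\sqcup Z\le A$, then $B\sqcup Z\le A$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A leaf is in the kernel class of the root exactly when it lies in no transversal. Two of the other leaves are in one class exactly when no transversal contains both.

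(2) If $D'$ has a leaf outside $D$, give it the same image as its root. Otherwise $D'$ has a one-point block outside $D$, and we give it the same image as another root of $D'$.

(3) Count the blocks of size at least $m$, using the first hypothesis for $m\le|P|$ and the second for $m>|P|$.
\end{proof}

A map $a\colon B\to B'$ is \emph{reduced} if it is surjective, it is injective on each block, and the images of distinct blocks are incomparable. We call these images its \emph{facets}. Every map $f$ factors as $f=pai$ with $p$ split, $a$ reduced and $i$ injective: let $B'=\im f$, and let $B$ be the disjoint union of the maximal sets among the images of blocks. The next lemma is a form of the description of Green's relations in \cite{Kon,AK04}.

\begin{lem}\label{l:J}
Let $a$ be reduced. Then $xay$ lies in the $\J$-class of $a$ if and only if $x$ is split and $y$ is injective. Two reduced maps are $\J$-related if and only if they differ by isomorphisms of their domains and codomains.
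\end{lem}
\begin{proof}
Suppose first that $xay=a$. Then $y$ is surjective, so $y^k=1$ and $x^ka=a$ for some $k\ge1$. As the facets are incomparable, $x^k$ maps each block into itself. As $a$ is injective on blocks, $x^k=1$.

Consequently $x'xayy'=a$ forces $x'x$ and $yy'$ to be bijective. This gives the direct implications, and the converses are clear.
\end{proof}

We put $\Aut(a)=\{(\sigma,\gamma)\in\Aut(B)\times\Aut(B')\mid\sigma a=a\gamma\}$.

We shall use the ideal-by-ideal construction for two different actions, so we state it in general. Let a finite monoid $M$ act on a finite set $U$. A \emph{congruence} on $U$ is an equivalence preserved by $M$. The \emph{components} of $U$ are its classes of mutually reachable elements. List them as $J_1,\dots,J_t$ in an \emph{admissible} order, meaning that each $U_j=J_1\cup\dots\cup J_j$ is closed under $M$.

A \emph{local congruence} on a component $J$ is an equivalence $\tau$ on $J$ such that $f\rt g$ and $fm\in J$ imply $gm\in J$ and $fm\rt gm$. The largest one consists of the \emph{parallel} pairs, those $(f,g)$ for which $fm\in J\Leftrightarrow gm\in J$ for all $m$.

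\begin{lem}\label{l:ext}
Let $\rho$ be a congruence on $U_{j-1}$, and let $a\in J=J_j$. Let $\tau_\rho$ be the set of parallel pairs $(f,g)$ in $J$ such that $fm\rr gm$ whenever $fm\notin J$. Then $\tau_\rho$ is a local congruence, and the congruences on $U_j$ that restrict to $\rho$ are the following, without repetition.
\begin{enumerate}
\item[(a)] The relations $\rho\cup\tau$, for the local congruences $\tau\subseteq\tau_\rho$.
\item[(b)] One relation for each $\rho$-class of elements $b$ such that $am\rr bm$ whenever $am\notin J$, and $bm\rr bm'$ whenever $am=am'\in J$. It is obtained by adding each $am\in J$ to the $\rho$-class of $bm$.
\end{enumerate}
\end{lem}
\begin{proof}
It is immediate that $\tau_\rho$ is a local congruence and that the relations in (a) are congruences. A relation in (b) is the kernel of a well-defined map $U_j\to U_{j-1}/\rho$ that commutes with the action. Conversely, if $J$ is a union of classes of an extension of $\rho$, then the extension is as in (a). If not, the extension relates $a$ to some $b\in U_{j-1}$, and it is as in (b).
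\end{proof}

Our main example is the two-sided action of $C(e)$ on one of its ideals. Its components are the $\J$-classes, and congruences on ideals are always meant in this sense. Like congruences, local congruences extend to maps $W\to W'$.

\section{Local congruences on $C(e)$}\label{s:local}

The constant maps form the minimal ideal of $C(e)$. Every transformation of the roots is induced by an element of $C(e)$, so equality and the universal relation are the only local congruences on this class.

Now let $J$ be any other $\J$-class, and fix a reduced map $a\colon B\to B'$ in it. Thus $|B'|\ge2$. Whenever we write $pai$ or $qaj$, it is understood that $p,q$ are split and $i,j$ are injective.

\begin{df}
A \emph{cell} of $B$ is a map $u\colon Z\to B$, where $Z$ is a star with $B\sqcup Z\le A$. A \emph{datum} for $a$ is a pair $(H,\approx)$, where $H$ is a group with $\Aut(a)\le H\le\Aut(B)\times\Aut(B')$ and $\approx$ is an equivalence on the cells with each given domain, such that:
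\begin{enumerate}
\item[(L1)] if $u\approx v$, then $xu\sigma\approx xv\sigma$ for all maps $x$ between domains of cells and all $(\sigma,\gamma)\in H$;
\item[(L2)] if $ua=va$, then $u\approx v$;
\item[(L3)] if $u\approx v$ and $u$ is onto a block $P$, then $v=u\sigma$ for some $(\sigma,1)\in H$ such that $\sigma$ is the identity outside $P$.
\end{enumerate}
For $p,q\colon W\to B$ we write $p\approx q$ if, on each block of $W$, their restrictions are equal or are related cells.
\end{df}

Data are ordered by inclusion. In the least datum, $H=\Aut(a)$ and $u\approx v$ means $ua=va$. In the largest, $H=\Aut(B)\times\Aut(B')$, and two cells are related if neither is onto a block, or if both are onto the same block and have the same kernel.

\begin{thm}\label{th:local}
There is an order isomorphism from the local congruences $\tau$ on $J$ to the data for $a$, given by
\begin{equation}\label{e:datum}
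H=\{(\sigma,\gamma)\mid\sigma a\rt a\gamma\},\qquad u\approx v\iff[1,u]a\rt[1,v]a.
\end{equation}
Its inverse is given by
\begin{equation}\label{e:tau}
pai\rt qaj\iff i=\gamma j\text{ and }p\sigma\approx q\text{ for some }(\sigma,\gamma)\in H.
\end{equation}
When \eqref{e:tau} holds, one may take $\sigma=sq$ for any section $s$ of $p$.
\end{thm}
\begin{proof}
Let $\tau$ be a local congruence, and define $H$ and $\approx$ by \eqref{e:datum}. Then $H$ is a group containing $\Aut(a)$, and (L2) holds. For (L1), compose on the left with $1\sqcup x$, and note that
\[
[1,u\sigma]a=(\sigma^{-1}\sqcup1)[1,u]\sigma a\rt(\sigma^{-1}\sqcup1)[1,u]a\gamma .
\]

We claim the following.
\begin{itemize}
\item[$(*)$] If $pa\rt qa$, then $(sq,1)\in H$ for each section $s$ of $p$. Moreover, $p$ and $q$ have the same kernel on each block $Z$ that $p$ sends onto a block $P$.
\end{itemize}
Indeed, $a=spa\rt sqa$, so $sq$ is split by Lemma \ref{l:J}, and hence is an automorphism. Every transversal $T$ of $p|_Z$ equals $Ps$ for some section $s$. Hence $q$ maps $T$ bijectively onto a block, and $T$ is a transversal of $q|_Z$. By symmetry the two restrictions have the same transversals, and Lemma \ref{l:easy}(1) proves $(*)$.

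To obtain (L3), apply $(*)$ to $p=[1,u]$ and $q=[1,v]$. Take a section $s$ that sends $P$ into the domain of $u$ and is the identity elsewhere, and put $\sigma=sq$. Then $v$ and $u\sigma$ have the same kernel and agree on a transversal, so they are equal. Thus $(H,\approx)$ is a datum.

Suppose that $pai\rt qaj$. By Lemmas \ref{l:easy}(2) and \ref{l:J}, the maps $i$ and $j$ have the same image, so $i=\gamma j$ with $\gamma\in\Aut(B')$, and $pa\gamma\rt qa$. Let $s$ be a section of $p$ and put $\sigma=sq$. Then $a\gamma\rt\sigma a$, so $(\sigma,\gamma)\in H$ and $p\sigma a\rt qa$. The maps $p\sigma$ and $q$ have the common section $s'=\sigma^{-1}s$. By $(*)$ they agree on each block that meets $\im s$. For any other block $Z$, compose on the left with the map on $B\sqcup Z$ formed by $s'$ and the inclusion. This gives $p\sigma|_Z\approx q|_Z$, so $p\sigma\approx q$.

Suppose instead that the right side of \eqref{e:tau} holds. Then $pai\rt p\sigma aj$. Change $p\sigma$ into $q$ one block at a time. By (L3), all the intermediate maps are split. Two consecutive ones have the form $x[1,u]$ and $x[1,v]$ with $u\approx v$. Hence $pai\rt qaj$, and \eqref{e:tau} is proved.

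It remains to show that every datum $(H,\approx)$ occurs. By (L1), the right side of \eqref{e:tau} is an equivalence on the pairs $(p,i)$. It holds whenever $pai=qaj$, by what we have proved, applied to the equality relation. So it defines an equivalence $\tau$ on the maps in $J$. The condition for a local congruence clearly holds for composition on the right.

For composition on the left, let $p\approx q$ and let $xp$ be split. Then $xq$ is split by (L3). Let $x$ send a block $Z'$ into a block $Z$ on which $p$ and $q$ differ. By (L1), we need only check that $B\sqcup Z'\le A$. This is clear if a section of $xp$ avoids $Z'$. Otherwise $xp$ sends $Z'$ onto a block $P$ with $(B\setminus P)\sqcup Z'\le A$. Then $|P|\le|Z|$, so $B\sqcup P\le B\sqcup Z\le A$, and Lemma \ref{l:easy}(3) applies. Thus $xp\approx xq$, and $\tau$ is a local congruence.

Finally we compute the datum of $\tau$, which clearly contains $(H,\approx)$. If $a\gamma\rt\sigma a$, then $\sigma'\approx\sigma$ for some $(\sigma',\gamma)\in H$, and (L3), applied to each block, gives $(\sigma,\gamma)\in H$. If $[1,u]a\rt[1,v]a$, then $[\sigma,u\sigma]\approx[1,v]$ for some $\sigma$. As $u$ factors through the inclusion of a block, $\sigma\approx1$ gives $u\sigma\approx u$. Hence $u\approx v$.
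\end{proof}

We write $\tau(H,\approx)$ for the local congruence \eqref{e:tau}.

\section{The structure of all congruences on $C(e)$}\label{s:all}

List the $\J$-classes of $C(e)$ in an admissible order $J_1,\dots,J_t$, so that $J_1$ consists of the constants and each $U_k=J_1\cup\dots\cup J_k$ is an ideal. Let $\rho$ be a congruence on $U_{k-1}$. Given maps $f$ in $J_k$ and $g$ in $U_k$, we say that $f$ and $g$ \emph{agree below} $J_k$ if $xfy\rr xgy$ whenever $xfy\notin J_k$. For $f=pai$, the last condition means that $xp$ is not split or $iy$ is not injective.

\begin{thm}\label{th:all}
Let $e\in\T_n$ be any idempotent. Let $\rho_1$ be equality or the universal relation on $J_1$. For $k=2,\dots,t$, fix a reduced map $a\colon B\to B'$ in $J_k$, put $\rho=\rho_{k-1}$, and define $\rho_k$ in one of two ways.
\begin{enumerate}
\item[(A)] Choose a datum $(H,\approx)$ for $a$ such that
\begin{itemize}
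\item $\sigma a$ and $a\gamma$ agree below $J_k$ for all $(\sigma,\gamma)\in H$;
\item $[1,u]a$ and $[1,v]a$ agree below $J_k$ whenever $u\approx v$.
\end{itemize}
Put $\rho_k=\rho\cup\tau(H,\approx)$.
\item[(B)] Choose the $\rho$-class of a map $b\colon B\to B'$ in $U_{k-1}$ such that
\begin{itemize}
\item $a$ and $b$ agree below $J_k$;
\item $\sigma b\rr b\gamma$ for all $(\sigma,\gamma)\in\Aut(a)$;
\item $[1,u]b\rr[1,v]b$ for all cells with $ua=va$.
\end{itemize}
Obtain $\rho_k$ by adding each $pai$ to the $\rho$-class of $pbi$.
\end{enumerate}
Then $\rho_t$ is a congruence on $C(e)$. Every congruence on $C(e)$ arises from exactly one sequence of choices.
\end{thm}
\begin{proof}
We match (A) and (B) with the two cases of Lemma \ref{l:ext}. By Theorem \ref{th:local}, we have $\tau(H,\approx)\subseteq\tau_\rho$ if and only if $(H,\approx)$ is contained in the datum of $\tau_\rho$. This is the condition in (A).

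In case (b), the extension relates $a$ to a map $b\colon B\to B'$ in $U_{k-1}$, unique up to $\rho$, and the three conditions in (B) follow. Conversely, assume these conditions. The first is the first requirement of (b). For the second, let $pai=qaj$. Theorem \ref{th:local}, applied to equality, gives $(\sigma,\gamma)\in\Aut(a)$ such that $i=\gamma j$ and $p\sigma\approx q$ in the least datum. Then $pbi\rr p\sigma bj$. Changing one block at a time, we get $p\sigma bj\rr qbj$.
\end{proof}

The least datum always satisfies (A), so every partial sequence of choices can be completed.

\section{Regular centralizers}\label{s:reg}

Call a block \emph{proper} if it has a leaf, and a \emph{singleton} otherwise. By \cite{AK04}, the monoid $C(e)$ is regular if and only if every block of $A$ has at most one leaf (\emph{type I}) or $A$ has at most one proper block (\emph{type II}). We assume this throughout the section. We also assume that $A$ has at least two blocks, since the remaining case is $\PT_{n-1}$.

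Two facets in one block would require both $2\Delta_1\le A$ and $\Delta_2\le A$. So every reduced map is now an isomorphism, and every surjection is split. The class $J_D$ of $1_D$ consists of the maps whose image is isomorphic to $D$. A subalgebra $D$ is determined up to isomorphism by its numbers $l$ of leaves and $k$ of singletons, and $\Aut(D)=S_l\times S_k$.

Consider a datum for $1_D$. The group $H$ contains the diagonal, so it corresponds to a normal subgroup $N_D$ of $\Aut(D)$. By (L3), distinct cells can be related only if they are constant at roots of proper blocks. By (L1), either all these roots are related or no two of them are. The local congruences on $J_D$ therefore have the following form, where we take $D=\im f$:
\begin{equation}\label{e:reg}
f\mathrel{\tau_D}g\iff\im g=D\text{ and }f\nu\approx g\text{ for some }\nu\in N_D.
\end{equation}
Here $\approx$ either is equality, or allows two maps to differ on blocks that both send to roots of proper blocks of $D$. The second option is available and different from the first exactly when $D$ has at least two proper blocks and fewer blocks than $A$.

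\begin{df}
Let $\Sigma$ be a possibly empty family of subalgebras of $A$, closed under unions and isomorphism. For each $D\in\Sigma$ choose a local congruence $\tau_D$ on $J_D$, depending only on $J_D$, and take equality if $|D|=1$. This amounts to choosing the groups $N_D$ and the subfamily $\Omega$ of those $D$ for which $\approx$ is not equality. Call $D\in\Sigma$ \emph{fused} if $D\in\Omega$ or $D$ has at most one proper block.

The triple $(\Sigma,N,\Omega)$ is a \emph{system} if the following hold for all $D\subseteq B$ in $\Sigma$.
\begin{enumerate}
\item[(R1)] If $D$ has no singleton and $D\cup\{z\}\notin\Sigma$ for some root $z$ of $A$, then $D$ is fused.
\item[(R2)] If $B\in\Omega$, then $D$ is fused, and $D$ has no singleton or contains every leaf of $B$.
\item[(R3)] Each $\nu\in N_B$ maps $D$ onto itself, and $\nu|_D\in N_D$. If $D$ has fewer blocks than $B$ and $\nu$ moves a root, then $D$ is fused.
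\end{enumerate}
\end{df}

Fix such a triple, without assuming (R1)--(R3). For a subalgebra $B$, let $B^\circ$ be the union of the members of $\Sigma$ contained in $B$.

For $D\in\Sigma$ and $f,g\colon W\to W'$, write $f\equiv_Dg$ if each pair $(xf,xg)$ with $x\colon D\to W$, and each pair $(fy,gy)$ with $y\colon W'\to D$, either belongs to $\tau_D$ or has both entries outside $J_D$. We call these the left and right conditions. The relation $\equiv_D$ is a congruence. This is because $\tau_D$ is a local congruence, $xfz\in J_D$ forces $xf\in J_D$, and $zfy\in J_D$ forces $fy\in J_D$.

\begin{lem}\label{l:R}
For $i=1,2,3$, condition \textup{(R$i$)} holds if and only if all pairs of the $i$th kind below lie in $\equiv_D$ for every $D\in\Sigma$.
\begin{enumerate}
\item $(1_B,\varepsilon)$, where $B^\circ\ne\emptyset$ and $\varepsilon\in\End(B)$ is a retraction onto $B^\circ$.
\item $([1,u],[1,v])$, where $B\in\Omega$ and $u,v\colon\Delta_0\to B$ select distinct roots of proper blocks.
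\item $(1_B,\nu)$, where $B\in\Sigma$ and $\nu\in N_B$.
\end{enumerate}
\end{lem}
\begin{proof}
Only the case $D\le B$ matters. For each of these pairs $(f,g)$, the maps $fy$ and $gy$ are surjective exactly when $y$ is. So in the right condition we may assume that $D\subseteq B$ and that $y$ is a retraction.

(1) The left condition holds, since $\varepsilon$ fixes every copy of $D$ in $B$ pointwise. If $D$ has a leaf, then $B^\circ$ contains all leaves of $B$. If $D$ has a singleton, then $B^\circ$ contains all roots of $B$. Hence $\varepsilon y=y$ unless $D$ has no singleton. In that case $\varepsilon y$ and $y$ can differ only on singletons $z\notin B^\circ$, and for these $D\cup\{z\}\notin\Sigma$. So (R1) is sufficient. Taking $B=D\cup\{z\}$ and letting $zy$ vary shows that it is necessary.

(2) Suppose that $x[1,u]$ is injective. It equals $x[1,v]$ unless $x$ sends a singleton of $D$ to $\Delta_0$, and then their images differ. So the left condition says that no copy of $D$ has a singleton at the root of a proper block of $B$. Equivalently, $D$ has no singleton or contains every leaf of $B$. Given this, $uy$ and $vy$ are roots of proper blocks of $D$, and any two such roots occur. So the right condition says that $D$ is fused.

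(3) The left condition is the first sentence of (R3), which we now assume. The right condition then reads $\nu y\approx y\nu$. These two maps agree on each block $Z$ that meets $D$. This is clear if $Z\cap D$ is $Z$ or its root. Otherwise $A$ has type II and $D$ contains some but not all leaves of $Z$. Since $\nu$ preserves every copy of $D$, it then fixes $Z$ pointwise.

Suppose therefore that some block misses $D$. If $\nu$ moves no root, then $\nu y=y\nu$: in type I we have $\nu=1$, and in type II the map $y$ is constant on each block that misses $D$.

Now let $\nu$ move a root. Since it preserves every copy of $D$, two things follow. If $\nu$ moves a singleton, then $D$ has no singleton. If $\nu$ moves a proper block, then $D$ contains every leaf of $B$. In either case $D$ has a leaf. So if a proper block misses $D$, then $A$ has type I, and $\nu$ is the identity on that block and on $D$. For a singleton $z\notin D$, the roots $z\nu y$ and $zy\nu$ are equal or both lie in proper blocks of $D$. Hence the right condition holds if $D$ is fused.

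Conversely, if $D$ has two proper blocks, we can make these two roots distinct. Take a singleton $z$ moved by $\nu$ if there is one, and choose $zy$ and $z\nu y$ independently. If there is none, take any singleton $z\notin D$, and let $zy$ be a root moved by $\nu$. So the right condition forces $D$ to be fused.
\end{proof}

If $(\im f)^\circ\neq\emptyset$, let $f^\circ$ be $f$ followed by any retraction of $\im f$ onto $(\im f)^\circ$.

\begin{thm}\label{th:regular}
Let $e$ be a non-constant idempotent such that $C(e)$ is regular. The congruences on $C(e)$ are in bijection with the systems. The congruence of a system relates $f$ and $g$ if and only if $(\im f)^\circ$ and $(\im g)^\circ$ are the same set $D$, and either $D=\emptyset$ or $f^\circ\nu\approx g^\circ$ for some $\nu\in N_D$.
\end{thm}
\begin{proof}
Given a system, let $\theta$ be the intersection of the congruences $\equiv_D$ for $D\in\Sigma$. It relates all $f$ with $(\im f)^\circ=\emptyset$, and it contains the pairs of Lemma \ref{l:R}. Hence $f\rth f^\circ$, and the stated condition implies $f\rth g$. Conversely, let $f\rth g$. By the left conditions, $\im f$ and $\im g$ contain the same members of $\Sigma$. If their union $D$ is not empty, then the right condition for a retraction $A\to D$ gives $f^\circ\mathrel{\tau_D}g^\circ$. So $\theta$ is the stated relation. It determines the system, since it restricts to $\tau_D$ on $J_D$, and
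\begin{equation}\label{e:Sigma}
\Sigma=\{D\mid\text{every map $\theta$-related to the inclusion $D\to A$ has image }D\}.
\end{equation}

Now let $\theta$ be any congruence, and define $\Sigma$ by \eqref{e:Sigma}. This family is closed under unions. A point belongs to $\Sigma$ if and only if $\theta$ separates the constants. By Lemma \ref{l:easy}(2), a larger $D$ belongs to $\Sigma$ if and only if every endomorphism related to $1_D$ is bijective, that is, no element of $J_D$ is related to a map of smaller rank. Hence $\Sigma$ is closed under isomorphism. Moreover, for $D\in\Sigma$, the restriction $\tau_D$ of $\theta$ to $J_D$ is a local congruence, and $\theta\subseteq{\equiv_D}$.

Given $B$, choose an idempotent $\varepsilon'$ of least rank among the endomorphisms related to $1_B$, and let $E$ be its image. By minimality, $E\in\Sigma$ or $E$ is a point. By \eqref{e:Sigma}, we have $B^\circ\subseteq E$. If $B^\circ\ne\emptyset$, then $E=B^\circ$, and every retraction $\varepsilon$ onto $E$ satisfies $\varepsilon\rth\varepsilon'\varepsilon=\varepsilon'\rth1_B$. If $B^\circ=\emptyset$, then $1_B$ is related to a constant, and all constants are related.

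Thus $\theta$ contains all the pairs of Lemma \ref{l:R}, so we have a system. It also follows that $\theta$ contains the congruence of this system. The reverse inclusion holds because $\theta\subseteq{\equiv_D}$ for all $D\in\Sigma$.
\end{proof}

For $e=1$, a non-empty $\Sigma$ consists of the sets of size at least some $k$, and (R3) makes $N_D$ trivial for $|D|>k$. This is Malcev's theorem.

\section{Principal congruences in bounded width}\label{s:P}

Fix $w\ge1$. In this section, \emph{bounded} means bounded in terms of $w$, and \emph{polynomial} means polynomial in $n$ for fixed $w$. For permutation groups given by generators, we use the standard polynomial-time algorithms for membership, orbits, point stabilizers, and preimages under the homomorphism defined by an action \cite{Seress}.

We begin by turning Lemma \ref{l:ext} into a completion procedure, in the spirit of Knuth and Bendix \cite{KB}.

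\begin{lem}\label{l:alg}
Let $M$ act on $U$, where the elements have polynomial size and the action is computable in polynomial time. Suppose that chains of local congruences have polynomial length, and that the following tasks take polynomial time.
\begin{enumerate}
\item[(M1)] List representatives $a_1,\dots,a_t$ of the components in an admissible order. Given $f$, find $k,m,m'$ with $f=a_km$ and $fm'=a_k$.
\item[(M2)] Decide whether $f,g\in J_k$ are parallel. If not, find $m$ such that exactly one of $fm$ and $gm$ is in $J_k$.
\item[(M3)] Decide whether a parallel pair lies in the least local congruence containing given parallel pairs.
\item[(M4)] Let $\pi$ be a parallel pair in $J_k$, or a pair $(a_k,b)$ with $b\in U_{k-1}$. Find a set $\partial\pi$ of pairs in $U_{k-1}$, contained in the congruence generated by $\pi$, with the following property. For each congruence $\rho\supseteq\partial\pi$ on $U_{k-1}$, we have $\pi\in\tau_\rho$ in the first case, and $b$ satisfies Lemma \ref{l:ext}(b) in the second.
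\end{enumerate}
Then chains of congruences on $U$ have polynomial length, and membership in the congruence generated by a given set of pairs is decidable in polynomial time.
\end{lem}
\begin{proof}
Say that a congruence \emph{glues} $J_k$ if it relates $a_k$ to an element of $U_{k-1}$. By Lemma \ref{l:ext}, each strict step in a chain glues a new component or enlarges the local congruence on an unglued one. This bounds the length.

Let $\theta$ be generated by $R$. For each $k$ we store either one pair $(a_k,b_k)\in\theta$ with $b_k\in U_{k-1}$, in which case $J_k$ is \emph{marked}, or a set $R_k\subseteq\theta$ of parallel pairs in $J_k$. Initially nothing is marked and all $R_k$ are empty.

To \emph{test} a pair, we repeatedly replace an entry $a_km$ in a marked component by $b_km$. We accept if the resulting pair lies in the local congruence generated by some $R_k$. Accepted pairs belong to $\theta$.

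Test all pairs in $R$, and all pairs in $\partial\pi$ for the stored pairs $\pi$. A rejection leaves us with a pair $(f,g)\in\theta$ in unmarked components, and there are three cases.
\begin{itemize}
\item If the components differ, say $f\in J_k$ and $g\in U_{k-1}$, find $m'$ with $fm'=a_k$, and mark $J_k$ with $b_k=gm'$.
\item If $f,g\in J_k$ are not parallel, use (M2) to mark $J_k$ in the same way.
\item If $f,g\in J_k$ are parallel, add $(f,g)$ to $R_k$.
\end{itemize}
Then start testing again. Each round marks a component or enlarges a local congruence. So after polynomially many rounds all the tests succeed.

At that point, (M4) and Lemma \ref{l:ext} show by induction on $k$ that the accepted pairs in $U_k$ form a congruence. For $k=t$ this congruence contains $R$ and is contained in $\theta$. Hence the test decides $\theta$.
\end{proof}

Let $w(e)\le w$. For one of the choices $(c,L)=(w,0)$ and $(c,L)=(1,w)$, the algebra $A$ has at most $L$ blocks with more than $c$ leaves. Call a star \emph{small} if it has at most $c$ leaves, and \emph{large} otherwise. We may assume that $n>c$.

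By Lemma \ref{l:chain}, we may enlarge $A$ without changing the membership problem, and the old congruence lattice embeds in the new one as an ordered set. From now on we therefore take
\[
A=L\Delta_n\sqcup K\Delta_c,\qquad U=\{f\in\End(A)\mid|\im f|\le n\}.
\]
Here $K\ge n$ is chosen as follows. The domain $B$ of a reduced map in $U$ has polynomial size, independently of $K$. We take for $K$ a polynomial bound on the number of small substars of $B\sqcup\Delta_n$. Then the number of small blocks never prevents an algebra constructed below from embedding in $A$.

\begin{lem}\label{l:types}
The two-sided action on $U$ satisfies \textup{(M1)}. Generators of $\Aut(a)$ can be found in polynomial time for each reduced map $a$ in $U$.
\end{lem}
\begin{proof}
Up to isomorphism, $a\colon B\to B'$ is determined by $B'$ and its family of facets. At most $L$ facets are large. A small block of $B'$, together with the facets in it, has one of boundedly many isomorphism types.

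Large blocks occur only when $c=1$, and there are at most $L$ of them. Sort their leaves according to the block and the large facets that contain them. This gives boundedly many classes, and every permutation within a class preserves the family of facets.

Thus $a$ is described by boundedly many integers between $0$ and $n$. We find isomorphisms by matching small blocks of equal type and trying the boundedly many matchings of large blocks and large facets. The automorphisms found in this way generate $\Aut(a)$ together with the transpositions within classes, the automorphisms of small blocks, and the exchanges of small blocks of equal type. Lemma \ref{l:J} now gives the representatives and the multipliers in (M1).

Order the representatives first by rank, and then by the number of substars contained in some facet. This number can be computed by inclusion and exclusion in each block. If $y$ is not injective, then $xay$ has smaller rank than $a$. If $x$ is not split, then $xa$ loses a facet. So the order is admissible.
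\end{proof}

Fix a non-constant reduced map $a\colon B\to B'$ in $U$, and let $d$ be maximal with $B\sqcup\Delta_d\le A$. Then $d=c$ or $d=n$. Every smaller star is a retract of $\Delta_d$. Hence, for a given $H$, the relations satisfying (L1) correspond to the congruences for the action $u\mapsto xu\sigma$ of $\End(\Delta_d)^{\mathrm{op}}\times H$ on the maps $\Delta_d\to B$.

\begin{lem}\label{l:cells}
For every group $H\ge\Aut(a)$ given by generators, this action satisfies the hypotheses of Lemma \ref{l:alg}.
\end{lem}
\begin{proof}
Identify $H$ with the group that it induces on $B$. For a block $P$, let $H^P$ be the group induced on the leaves of $P$ by the stabilizer of its root. The transpositions in $H^P$ generate a normal subgroup $Y$, the product of the symmetric groups on its orbits. As $H\ge\Aut(a)$, the preceding proof shows that $Y$ has boundedly many orbits. The quotient $H^P/Y$ permutes them faithfully, so it has bounded order.

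A $Y$-orbit of sets of leaves is determined by the sizes of the intersections with the orbits of $Y$. Running through the cosets of $Y$ and lifting to $H$, we can therefore do the following in polynomial time: list the $H$-orbits of substars of $B$, move a substar to its representative, and find generators of its stabilizer.

The components correspond to the $H$-orbits of substars with at most $d$ leaves, and we order them by size. This gives (M1). A cell $xu\sigma$ stays in the component of $u$ exactly when $\im x$ contains a transversal of $u$. So two cells in a component are parallel exactly when they have the same kernel, and the proof of Lemma \ref{l:easy}(1) gives (M2).

Consider a component whose images have $r$ leaves. A parallel pair in it has the form $(pu,pv)$, with $p\colon\Delta_d\to\Delta_r$ surjective and $u,v$ injective. These injective maps form one orbit of $\Aut(\Delta_r)\times H$. Local congruences correspond to invariant equivalences on this orbit, hence to subgroups containing a point stabilizer. This gives (M3) and the bound on chains.

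For $\pi=(pu,pv)$, let $\partial\pi$ consist of the restrictions of $(u,v)$ to the substars of $\Delta_r$ with $r-1$ leaves. This suffices, since each non-surjective map into $\Delta_r$ factors through one of them. For $\pi=(pu,b)$, put $v=sb$, where $s$ is a section of $p$. Take the same restrictions, the pair $(b,pv)$, and the pairs $(\sigma v,v\eta)$ for generators $(\sigma,\eta)$ of the group $\{(\sigma,\eta)\mid\sigma u=u\eta\}$. If $qu\eta=q'u\eta'$ with $q,q'$ surjective, then $q'=q\sigma$ and $\sigma u=u\eta\eta'^{-1}$ for some $\sigma$, and so $qv\eta\rr q'v\eta'$. This proves (M4).
\end{proof}

A product can leave a $\J$-class in exponentially many ways. The next lemma reduces these to polynomially many.

\begin{lem}\label{l:faces}
Let $W$ be $B$ or $B\sqcup Z$ for a star $Z$. Let $p\colon W\to B$ be split, and injective on each block that it sends onto a block. In polynomial time we can list:
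\begin{enumerate}
\item maps $z$ into $W$ with $zp$ not split, such that every $x$ with $xp$ not split has the form $x'z$;
\item non-injective maps $z$ on $B'$, such that every non-injective map $y$ on $B'$ has the form $zy'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a block $P$ of $B$, and call a block of $W$ \emph{forbidden} if $p$ sends it onto $P$. Then $xp$ sends no block onto $P$ if and only if $x$ sends no block onto a forbidden block.

Take all the small substars of $W$ other than the forbidden blocks. Add at most $L$ further substars, each of which is a block that is not forbidden, or a forbidden block with one leaf removed. Let $z$ be the natural map from their disjoint union to $W$. There are polynomially many choices of $P$ and $z$. The domain of $x$ has at most $L$ large blocks, so $x$ factors through one of these maps.

(2) List the following quotient maps of $B'$, keeping those whose codomain embeds in $A$: identify two points of a block; identify two roots; glue two small blocks along an isomorphism between substars.

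If $y$ is not injective on some block, it factors through a quotient of the first kind. If it sends a large block and another block into one block, a quotient of the second kind will do, as this creates no additional large block. Otherwise $y$ sends two small blocks into one block, and we glue them as $y$ does. The large blocks of this quotient go into distinct large blocks of the codomain of $y$. So there are at most $L$ of them, and the quotient embeds in $A$.
\end{proof}

\begin{thm}\label{th:P}
Fix $w$. For the idempotents $e\in\T_n$ with $w(e)\le w$, the height of $\con C(e)$ is bounded by a polynomial in $n$. Given such an $e$, a set $R$ of pairs in $C(e)$ and one further pair, it is decidable in polynomial time whether that pair lies in the congruence generated by $R$.
\end{thm}
\begin{proof}
We apply Lemma \ref{l:alg} to the two-sided action on $U$. Lemma \ref{l:types} gives (M1). The other hypotheses are trivial for the constants, so consider the class of a non-constant reduced map $a$. Chains of data have polynomial length, by Lagrange's theorem for the groups, and by Lemmas \ref{l:cells} and \ref{l:alg} with $H=\Aut(a)$ for the relations.

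(M2) Let $f=pai$ and $g=qaj$. If $\im i\neq\im j$, Lemma \ref{l:easy}(2) supplies the multiplier. Otherwise $i=\gamma j$. Take a section $s$ of $p$. If $\sigma=sq$ is not bijective, then $s$ supplies the multiplier. Otherwise $s'=\sigma^{-1}s$ is a section of both $p\sigma$ and $q$.

For each block $Z$ that one of these two maps sends onto a block $P$, check that the other does too, with the same kernel. If this fails, we find a transversal of one restriction that the other does not send bijectively onto $P$. Redirecting $s'$ on $P$ to this transversal gives the multiplier. If all the checks succeed, then $(f,g)$ satisfies \eqref{e:tau} for the largest datum, so it is parallel.

In that case, define the \emph{basic pairs} of $(f,g)$ to be $(\sigma a,a\gamma)$ and the pairs $([1,u]a,[1,v]a)$, where $u,v$ are the restrictions of $p\sigma,q$ to a block that misses $\im s$. If $u$ and $v$ are onto a block, we first restrict them further to a common transversal. By Theorem \ref{th:local}, a local congruence contains $(f,g)$ if and only if it contains the basic pairs.

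(M3) The pairs of cells with $ua=va$ are obtained by composition on the left from a polynomial set $R_0$ of such pairs. Indeed, if $d=c$, there are only polynomially many cells. If $d=n$, take the two lifts to $B$ of each non-empty intersection of two facets.

Now suppose that some basic pairs are given. Let $H$ be generated by $\Aut(a)$, the given $(\sigma,\gamma)$, and the elements that (L3) requires for the given $(u,v)$. Let $\approx$ be the least equivalence that satisfies (L1) and contains $R_0$ and the given $(u,v)$. The pairs that satisfy the condition of (L3) in both orders form an equivalence satisfying (L1), so $\approx$ satisfies (L3). Hence $(H,\approx)$ is the least datum for the given pairs. We can test membership in $H$, and also in $\approx$ by Lemmas \ref{l:cells} and \ref{l:alg}.

(M4) For a parallel pair $\pi$, take each of its basic pairs $(f,g)$, and write $f=pa$ with $p=\sigma$ or $p=[1,u]$. Put in $\partial\pi$ the pairs $(zf,zg)$ and $(fz,gz)$, where $z$ runs through the respective lists of Lemma \ref{l:faces}. If $\rho$ contains them, then the basic pairs lie in $\tau_\rho$, and so does $\pi$.

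For $\pi=(pai,b_0)$, put $b=sb_0r$, where $sp=1$ and $ir=1$. Let $\partial\pi$ consist of:
\begin{itemize}
\item the pair $(b_0,pbi)$;
\item the pairs $(za,zb)$ and $(az,bz)$ given by Lemma \ref{l:faces} for the split map $1_B$;
\item the pairs $(\sigma b,b\gamma)$ for generators $(\sigma,\gamma)$ of $\Aut(a)$;
\item the pairs $([1,u]b,[1,v]b)$ for $(u,v)\in R_0$.
\end{itemize}
These lie in the congruence generated by $\pi$, and they imply the conditions of Theorem \ref{th:all}(B).
\end{proof}

\section{Principal congruences in unbounded width}\label{s:hard}

For $w\ge2$ let $A_w=\Delta_w\sqcup(w-1)\Delta_2$. Then $w(e)\ge w$ if and only if $A_w$ embeds in $(X_n,e)$.

We use a theorem of Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP}: given a $3$-CNF formula and two satisfying assignments, it is \PS-complete to decide whether they are joined by a sequence of satisfying assignments in which one variable is flipped at each step. We may assume that the formula has $t\ge2$ variables and that no clause contains a literal and its negation.

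Define a graph $\Gamma$ whose vertices are the $2t$ literals and the pairs $(C,\ell)$, where $\ell$ is a literal of the clause $C$. Divide the vertices into $k$ parts, one for each variable and one for each clause. Join all vertices in different parts, except that $(C,\ell)$ is not joined to $\neg\ell$. A $k$-clique has one vertex in each part, and its literals form a satisfying assignment. Let $|\Gamma|$ be the number of vertices.

For a satisfying assignment $\alpha$, obtain $\Lambda_\alpha$ from $\Gamma$ by adding a vertex $o$, joined to the $t$ true literals and to $|\Gamma|$ new pendant vertices, and then adding $k$ isolated edges.

The \emph{pattern} $\Pi$ has vertices $z_0,\dots,z_k$, any two of which are joined except $z_0$ and $z_1$. It also has a vertex $o'$, joined to $z_1,\dots,z_t$ and to $|\Gamma|$ pendant vertices. It has no more vertices and no more edges than $\Lambda_\alpha$.

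\begin{lem}\label{l:graph}
Let $y\colon\Pi\to\Lambda_\alpha$ be a graph homomorphism that is injective on edges. Then $o'y=o$, $z_1y=\ell$ and $z_0y=\neg\ell$ for a true literal $\ell$, and flipping $\ell$ gives a satisfying assignment. Conversely, every flip from $\alpha$ to a satisfying assignment arises in this way from an injective homomorphism.
\end{lem}
\begin{proof}
The map $y$ is injective on the neighbourhood of each vertex. Only $o$ has degree greater than $|\Gamma|$, so $o'y=o$. The vertices $z_1,\dots,z_t$ cannot go to pendant vertices, so they go to the $t$ true literals. Every other $z_i$ shares the neighbour $z_2$ with $o'$. So its image is a neighbour of $z_2y$ other than $o$, and lies in $\Gamma$. Similarly $z_0y\ne z_1y$.

The images of $\{z_1,z_2,\dots,z_k\}$ and $\{z_0,z_2,\dots,z_k\}$ are therefore distinct $k$-cliques of $\Gamma$. Hence $z_0y$ is the other vertex in the part of $z_1y$, and the second clique shows that the new assignment is satisfying.

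Conversely, let $\alpha$ and the assignment obtained by flipping $\ell$ both be satisfying. Each clause $C$ has a literal $\ell_C$ that is true under both, since $C$ does not contain both $\ell$ and $\neg\ell$. Send $z_1,z_0$ to $\ell,\neg\ell$, send $z_2,\dots,z_t$ to the other true literals, and send the remaining $z_i$ to the vertices $(C,\ell_C)$. Send $o'$ and its pendant vertices to $o$ and its pendant vertices.
\end{proof}

\begin{thm}\label{th:hard}
\begin{enumerate}
\item If $w(e)\ge w\ge7$, then the subgroup lattice of $S_w$ is an interval of $\con C(e)$, and $\con C(e)$ contains a chain with at least $w^{w-2}/w!$ elements.
\item Given an idempotent $e$ and $f,g,f',g'\in C(e)$, it is \PS-complete to decide whether $(f',g')$ lies in the congruence generated by $(f,g)$. This remains true for the idempotents of the algebras $A_w$.
\end{enumerate}
\end{thm}
\begin{proof}
If the vertices of a graph are leaves of $\Delta_w$, then a list of its $m$ edges, each with an orientation, is a map $m\Delta_2\to\Delta_w$.

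(1) In this way a tree on all $w$ leaves gives a reduced map. By Lemma \ref{l:J}, non-isomorphic trees give distinct $\J$-classes. By Cayley's formula there are at least $w^{w-2}/w!$ of them, and the Rees congruences of the ideals $U_k$ give the chain.

Now take the tree formed by three paths of lengths $1$, $2$ and $w-4$ from a common vertex. Its map $a$ has $\Aut(a)=1$. Let $\approx$ be the relation $ua=va$. The data $(1\times G,\approx)$ with $G\le\Aut(\Delta_w)=S_w$ form an interval among the data for $a$.

Let $I$ be the ideal of elements strictly below the $\J$-class of $a$. For each local congruence $\tau$ on that class, the union of $\tau$, $I\times I$ and equality is a congruence on $C(e)$. Any congruence between two of these has the same form. Theorem \ref{th:local} now gives the required interval.

(2) A chain as in Lemma \ref{l:chain} can be guessed one step at a time in polynomial space. So the problem is in \PS{} by Savitch's theorem \cite{Savitch}.

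For hardness, let $m$ be the number of edges of $\Lambda_\alpha$, which does not depend on $\alpha$. Add isolated edges to $\Pi$ until it has $m$ edges. Put $w=2m$, $B=m\Delta_2$ and $B'=\Delta_w$, so that $B,B'\le A_w$. Identify the vertices of each of the two graphs with leaves of $B'$.

Let $F_\alpha\colon B\to B'$ list the edges of $\Lambda_\alpha$. For $i\le t$ its $i$th entry is $(o,\ell)$, where $\ell$ is the true literal of the $i$th variable. Its other entries do not depend on $\alpha$. Let $f$ list the edges of the enlarged pattern, with first entry $(o',z_1)$. Obtain $g$ by changing this entry to $(o',z_0)$.

Suppose that $xfy=F_\alpha$, with $x\in\End(B)$ and $y\in\End(B')$. The map $F_\alpha$ is injective on blocks, and distinct blocks have distinct images. So $x$ is an automorphism, and $y$ restricts to a homomorphism $\Pi\to\Lambda_\alpha$ that is injective on edges. By Lemma \ref{l:graph}, $xgy$ is obtained from $F_\alpha$ by changing one entry $(o,\ell)$ to $(o,\neg\ell)$, and it equals $F_{\alpha'}$ for a satisfying assignment $\alpha'$.

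Every flip to a satisfying assignment arises in this way. To see this, extend the embedding of Lemma \ref{l:graph} by sending the added edges bijectively to the unused edges of $\Lambda_\alpha$. Then let $x$ correct the order and the orientations.

Finally, let $\gamma$ be the transposition $(z_0\,z_1)$. There is $\sigma\in\Aut(B)$ with $\sigma f\gamma=g$ and $\sigma g\gamma=f$, so steps from $g$ to $f$ give nothing new. By Lemma \ref{l:chain}, the pair $(F_\alpha,F_\beta)$ lies in the congruence generated by $(f,g)$ if and only if $\alpha$ and $\beta$ are joined by flips through satisfying assignments. The construction takes polynomial time.
\end{proof}

A class of algebras that is closed under isomorphism and subalgebras either has bounded width or contains every $A_w$. Also $|A_w|=4w-2$, and every finite group embeds in $S_w$ for large $w$. So Theorems \ref{th:P} and \ref{th:hard} combine as follows.

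\begin{thm}\label{th:dich}
Let $\mathcal E$ be a class of idempotent transformations of finite sets, closed under relabelling and under restriction to invariant subsets.
\begin{enumerate}
\item If the width is bounded on $\mathcal E$, then the lattices $\con C(e)$ with $e\in\mathcal E$ have polynomial height, and membership in finitely generated congruences is decidable in polynomial time.
\item Otherwise these lattices include ones of exponential height, the subgroup lattice of every finite group is an interval in one of them, and membership in principal congruences is \PS-complete.
\end{enumerate}
\end{thm}

\begin{obs}
The roots play no part in the proof of Theorem \ref{th:hard}(2), and Lemma \ref{l:chain} uses only that $B$ and $B'$ are retracts. So the same proof gives \PS-completeness for the monoids $\T_w\wr\T_w$ of transformations that preserve a partition into $w$ classes of size $w$.
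\end{obs}

\section{Boolean matrix monoids}\label{s:Bn}

Let $\Bn_n$ be the monoid of binary relations on $X_n$, viewed as Boolean matrices. We regard a column as a set of rows, so that each column of a product $xy$ is a union of columns of $x$. The proof below uses matrices that can be factored only trivially, an idea familiar from prime Boolean matrices \cite{dCG}.

\begin{thm}\label{th:Bn}
Given $n$ and $f,g,f',g'\in\Bn_n$, it is \PS-complete to decide whether $(f',g')$ lies in the congruence generated by $(f,g)$.
\end{thm}
\begin{proof}
The upper bound is proved as before. Let $V$ be the vertex set of the graphs $\Lambda_\alpha$. Add isolated vertices to the original pattern $\Pi$, and identify its vertex set with $V$.

Let $F_\alpha$ be the matrix with row set $V$ whose columns are the non-edges of $\Lambda_\alpha$. For $i\le t$ its $i$th column is $\{o,\neg\ell\}$, where $\ell$ is the true literal of the $i$th variable. Its other columns do not depend on $\alpha$. Let $f$ have the non-edges of $\Pi$ as its columns, the first being $\{o',z_0\}$. Obtain $g$ by changing this column to $\{o',z_1\}$.

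We pad these matrices with zeros to a common size $n\times n$. As in Lemma \ref{l:chain}, any chain between $F_\alpha$ and $F_\beta$ can be cut down to the original rows and columns, so we may ignore the padding.

Suppose that $xfy=F_\alpha$, where $x$ is a $V\times V$ matrix. Let $T$ be the set of $v\in V$ for which $\{v\}$ is not a column of $x$. At most $|T|$ columns of $x$ are not singletons. Each non-edge of $\Lambda_\alpha$ is a union of columns of $x$, so each non-edge that meets $T$ is itself a column. Every vertex has at least three non-neighbours, so there are at least $3|T|/2$ such non-edges. Hence $T=\emptyset$, and $x$ is a permutation matrix.

The columns of $xf$ are now distinct $2$-sets, so each column of $y$ selects exactly one of them. Thus every non-edge of $\Lambda_\alpha$ is the image of a non-edge of $\Pi$ under the permutation. In other words, the permutation embeds $\Pi$ in $\Lambda_\alpha$. By Lemma \ref{l:graph}, $xgy$ is obtained from $F_\alpha$ by changing one column $\{o,\neg\ell\}$ to $\{o,\ell\}$, and it equals $F_{\alpha'}$ for a satisfying assignment $\alpha'$.

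Conversely, each embedding given by Lemma \ref{l:graph} extends to a permutation of $V$, and so yields suitable $x$ and $y$. The transposition $(z_0\,z_1)$ and a permutation of the columns interchange $f$ and $g$. The proof now ends as that of Theorem \ref{th:hard}.
\end{proof}

\section{Problems}\label{s:prob}

The degree of the polynomials in Theorem \ref{th:P} grows with the width.

\begin{prob}
Can membership in a principal congruence of $C(e)$ be decided in time $\phi(w(e))\,n^{O(1)}$ for some function $\phi$?
\end{prob}

We have used throughout that every subalgebra is a retract. This fails for general transformations.

\begin{prob}
Extend Theorems \ref{th:all} and \ref{th:dich} to the centralizers of arbitrary elements of $\T_n$.
\end{prob}

The reduction in Theorem \ref{th:Bn} says nothing about pairs of regular matrices.

\begin{prob}
Describe the restrictions of the congruences of $\Bn_n$ to its regular elements.
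\end{prob}

\begin{thebibliography}{99}

\bibitem{ABG} J. Ara\'ujo, W. Bentz and G.M.S. Gomes, Congruences on direct products of transformation and matrix monoids, \emph{Semigroup Forum} \textbf{97} (2018), 384--416; arXiv:1602.06339.

\bibitem{AK03} J. Ara\'ujo and J. Konieczny, Automorphism groups of centralizers of idempotents, \emph{J. Algebra} \textbf{269} (2003), 227--239.

\bibitem{AK04} J. Ara\'ujo and J. Konieczny, Semigroups of transformations preserving an equivalence relation and a cross-section, \emph{Comm. Algebra} \textbf{32} (2004), 1917--1935.

\bibitem{BS} C. Bergman and G. Slutzki, Computational complexity of some problems involving congruences on algebras, \emph{Theoret. Comput. Sci.} \textbf{270} (2002), 591--608.

\bibitem{dCG} D. de Caen and D.A. Gregory, Primes in the semigroup of Boolean matrices, \emph{Linear Algebra Appl.} \textbf{37} (1981), 119--134.

\bibitem{DER} I. Dolinka, J. East and N. Ru\v skuc, Congruences of maximum regular subsemigroups of variants of finite full transformation semigroups, arXiv:2403.05191.

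\bibitem{EMRT} J. East, J.D. Mitchell, N. Ru\v skuc and M. Torpey, Congruence lattices of finite diagram monoids, \emph{Adv. Math.} \textbf{333} (2018), 931--1003.

\bibitem{ER} J. East and N. Ru\v skuc, Congruence lattices of ideals in categories and (partial) semigroups, \emph{Mem. Amer. Math. Soc.} \textbf{284} (2023), no. 1408.

\bibitem{ELM} L. Elliott, A. Levine and J.D. Mitchell, Computing congruences of finite inverse semigroups, arXiv:2406.09281.

\bibitem{GKMP} P. Gopalan, P.G. Kolaitis, E. Maneva and C.H. Papadimitriou, The connectivity of Boolean satisfiability: computational and structural dichotomies, \emph{SIAM J. Comput.} \textbf{38} (2009), 2330--2355.

\bibitem{KB} D.E. Knuth and P.B. Bendix, Simple word problems in universal algebras, in \emph{Computational Problems in Abstract Algebra}, Pergamon, Oxford, 1970, 263--297.

\bibitem{Kon} J. Konieczny, Semigroups of transformations commuting with idempotents, \emph{Algebra Colloq.} \textbf{9} (2002), 121--134.

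\bibitem{Kozen} D. Kozen, Lower bounds for natural proof systems, in \emph{18th Annual Symposium on Foundations of Computer Science}, IEEE, 1977, 254--266.

\bibitem{Malcev} A.I. Malcev, Symmetric groupoids, \emph{Mat. Sbornik N.S.} \textbf{31} (1952), 136--151.

\bibitem{Savitch} W.J. Savitch, Relationships between nondeterministic and deterministic tape complexities, \emph{J. Comput. System Sci.} \textbf{4} (1970), 177--192.

\bibitem{Seress} \'A. Seress, \emph{Permutation Group Algorithms}, Cambridge University Press, 2003.

\bibitem{Sutov} E.G. \v Sutov, Homomorphisms of the semigroup of all partial transformations, \emph{Izv. Vyssh. Uchebn. Zaved. Mat.} (1961), no. 3, 177--184.

\end{thebibliography}
\end{document}
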